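\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\mathsf{i}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
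\newcommand{\sL}{\mathsf{L}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\pk}{\mathsf{p}_\eta}
\newcommand{\up}{^{\uparrow}}
\renewcommand{\Im}{\operatorname{\mathsf{Im}}}

\title[The GFF around atypical profiles]{The Gaussian free field around atypical profiles of the Airy$_\beta$ line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reweight the Airy$_\beta$ line ensemble, for any $\beta>0$, by a slowly varying force that is strong enough to change its limit shape. When the new shape is smooth, one-cut and off-critical, we prove that the centered height function converges to the Gaussian free field in the complex structure that the shape determines through the complex Burgers equation. This covers all small forces, and forces producing any smooth compactly supported deformation of the typical shape, however large. The convergence holds for exponential moments at all scales below that of large deviations, with an explicit rate for smooth test functions. The theorem of Dimitrov, Fu and Zhou is the case of zero force and $\beta=2$.
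\end{abstract}
\maketitle

\section{Introduction and main results}

The Airy line ensemble \cite{PS02,CH14} describes the edge of many models in the KPZ class. It is the $\beta=2$ member of the family of Airy$_\beta$ line ensembles, which arise at the edge of Dyson Brownian motion \cite{GXZ24,HZ24}. On large scales their curves are nearly horizontal and fill the half-plane $x<0$ with density $\sqrt{-x}/\pi$.

The fluctuations around this typical profile are well understood. For $\beta=2$, Soshnikov \cite{Sos00} proved a central limit theorem at a fixed time. Dimitrov, Fu and Zhou \cite{DFZ26} showed that the centered height function converges, in the sense of moments, to the pullback of the Gaussian free field (GFF) by $t+\im\sqrt{-x}$. Gorin and Zhang \cite{GZ26} independently obtained this limit for all $\beta>0$ and for more general test measures. Other profiles are exponentially unlikely, and their cost is the subject of the large deviation principles in \cite{Zho24,HLD26}.

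We ask how the ensemble fluctuates when it is forced to follow one of the unlikely profiles. For random tilings, Kenyon and Okounkov \cite{KO07} predicted that a limit shape carries a GFF whose complex structure is read off from the complex Burgers equation; see \cite{Gor21,GH24} for cases where this is known. We prove the analogous statement for the Airy$_\beta$ line ensemble. To our knowledge it is new for every $\beta$, including $\beta=2$.

\medskip

Fix $\beta>0$ and let $\{\mathcal A_i\}_{i\ge1}$ be the Airy$_\beta$ line ensemble, normalized as in Section~\ref{S2.1}. Put
\[
h_T(t,x)=\#\{i\ge 1:\mathcal A_i(T^{1/2}t)\ge Tx\},\qquad \ang{h,\varphi}=\int_{\R^2}dt\,dx\,h(t,x)\varphi(t,x).
\]
For a \emph{force} $V\in C_c^\infty(\R^2)$, define the probability measure $\PP^V_T$ by
\begin{equation}\label{Eq.Tilt}
\frac{d\PP_T^V}{d\PP}\propto\exp\Big(\frac\beta2\,T^{3/2}\ang{h_T,V}\Big).
\end{equation}
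In the original coordinates, this is an area tilt of order one that varies slowly in space and time.

We describe a profile by the position $\Psi(t,y)$ of the curve whose typical position is $y$. Let
\[
\ell(t,y)=(1+t^4+y^2)^{1/4},\qquad \|f\|_{\alpha,m}=\max_{i+j\le m}\ \sup_{\R^2}\ \ell^{\alpha+i+2j}\,|\partial_t^i\partial_y^jf|.
\]

\begin{definition}\label{Def.Reg}
A \emph{deformation} is a function $\Psi(t,y)=y+\psi(t,y)$ on $\R^2$ with $\Psi_y>0$ and $\|\psi\|_{3/2,200}<\infty$. Its \emph{liquid region} is $\cD=\{(t,x):x<\Psi(t,0)\}$, and we define $V^\Psi$ by
\begin{equation}\label{Eq.Force}
V^\Psi(t,\Psi(t,y))=1-\Psi_y^{-3}+2y\Psi_{yy}\Psi_y^{-4}-\tfrac12\Psi_{tt}.
\end{equation}
A force $V\in C_c^\infty(\R^2)$ is \emph{regular} if there is a deformation $\Psi$ such that
\begin{enumerate}
\item[(R1)] $V=V^\Psi$ on $\cD$;
\item[(R2)] $\int_{\Psi(t,0)}^{\Psi(t,y)}dx\,(V-V^\Psi)(t,x)<y/\Psi_y(t,y)^2$ for all $t\in\R$ and $y>0$.
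\end{enumerate}
\end{definition}

For $y<0$ and $x=\Psi(t,y)$, define the limit shape and the complex slope by
\[
h^\Psi(t,x)=\frac{2}{3\pi}(-y)^{3/2},\qquad \sw(t,x)=\Psi_t-\frac{2\im\sqrt{-y}}{\Psi_y},
\]
and set $h^\Psi=0$ outside $\cD$. Condition (R1) is the forced complex Burgers equation $\sw_t+\sw\sw_x=2(1-V)$, familiar from matrix models \cite{Mat94}. Condition (R2) plays the role of off-criticality for $\beta$-ensembles: it keeps curves from leaving $\cD$. Let $\sz$ be a diffeomorphism from $\cD$ onto the upper half-plane $\HH$ with
\begin{equation}\label{Eq.Beltrami}
\sz_t+\sw\,\sz_x=0.
\end{equation}
It exists and is unique up to a M\"obius map; see Section~\ref{S7.2}. With $\mathcal G(z,z')=-\frac1{2\pi}\log\big|\frac{z-z'}{z-\bar z'}\big|$, put
\[
\Sigma(\varphi)=\frac{2}{\beta\pi}\int_{\cD}dt\,dx\int_{\cD}dt'dx'\,\mathcal G\big(\sz(t,x),\sz(t',x')\big)\varphi(t,x)\varphi(t',x').
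\]

\begin{theorem}\label{Thm.Main}
Fix $\beta>0$ and a regular force $V$, and let $H_T=h_T-\E^V_T[h_T]$.
\begin{enumerate}
\item[(a)] For every $\varphi\in C_c(\R^2)$ and all real $\lambda_T=o(T^{3/2})$, as $T\to\infty$,
\begin{equation}\label{Eq.MainA}
\log\E^V_T\big[e^{\lambda_T\ang{H_T,\varphi}}\big]=\tfrac12\lambda_T^2\,\Sigma(\varphi)+o(1+\lambda_T^2).
\end{equation}
In particular, under $\PP_T^V$ the pairings of $\sqrt{\beta\pi/2}\,H_T$ with $\varphi_1,\dots,\varphi_m\in C_c(\R^2)$ converge, in law and in joint moments, to those of the $\sz$-pullback of the Dirichlet GFF on $\HH$.
\item[(b)] For every $\varphi\in C_c^\infty(\R^2)$ there are $c,C>0$ such that for all large $T$ and $|\lambda|\le cT^{3/2}$,
\begin{equation}\label{Eq.MainB}
\Big|\log\E^V_T\big[e^{\lambda\ang{H_T,\varphi}}\big]-\tfrac12\lambda^2\Sigma(\varphi)\Big|\le C\,\frac{|\lambda|+|\lambda|^3}{T^{3/2}}.
\end{equation}
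Moreover, $\big|\E_T^V\ang{h_T,\varphi}-T^{3/2}\ang{h^\Psi,\varphi}\big|\le C$.
\end{enumerate}
\end{theorem}

The next result supplies regular forces. No smallness is required of $\psi$.

\begin{proposition}\label{Prop.Reg}
Let $\Psi=y+\psi$ with $\psi\in C_c^\infty(\R^2)$ and $\Psi_y>0$. Then $V^\Psi$ is regular, with limit shape $h^\Psi$. For every $V_1\in C_c^\infty(\R^2)$, the force $V^\Psi+\theta V_1$ is regular when $|\theta|$ is small. In particular, so is $\theta V_1$.
\end{proposition}

\begin{remark}
For $V=0$ we may take $\Psi=y$ and $\sz=t+\im\sqrt{-x}$. The last sentence of (a) is then \cite[Theorem 1.1]{DFZ26} when $\beta=2$, and is contained in \cite{GZ26} for general $\beta$. Those theorems concern moments of fixed order, so \eqref{Eq.MainA} and \eqref{Eq.MainB} go beyond them even for $V=0$. We do not treat the additional test measures of \cite{GZ26}.
\end{remark}

\begin{remark}
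The range in (a) cannot be enlarged to $O(T^{3/2})$: for $\varphi\le0$ and $\lambda_T>0$, the left side of \eqref{Eq.MainA} is at most $C\lambda_TT^{3/2}$. Forces that open gaps in the liquid region are not covered. For them one expects an additional discrete component in the fluctuations.
\end{remark}

We prove Theorem~\ref{Thm.Main} for Dyson Brownian motion with a very large number of particles and then pass to the limit. Pulling the tilted process back by $\Psi$ gives an equilibrium dynamics with a variable diffusion coefficient, reweighted by an explicit potential that is essentially quadratic and cubic in the fluctuations. The main step is to show that this reweighting has entropy of order one, although the tilt \eqref{Eq.Tilt} is of order $T^3$. It rests on Lemma~\ref{Lem.Energy}, which bounds the potential by a weighted Fisher information with constant one. Varying $\Psi$ then shows that the mean height responds linearly to a further tilt, which gives the Gaussian limit.

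Unlike \cite{DFZ26,GZ26}, we use no formulas for correlation functions or moments. The scheme is a dynamical version of Johansson's method \cite{Joh98} in the transport form of \cite{BLS18}. The entropy identity is of the kind studied by F\"ollmer \cite{Fol88}, and Lemma~\ref{Lem.Energy} is analogous to the energy inequalities of conformal field theory \cite{FH05}. The local law adapts an argument of Bourgade, Mody and Pain \cite{BMP22}. The use of positive association to reach continuous test functions is taken from \cite{GZ26}.

\medskip

Section~\ref{S2} sets up the particle system, and Section~\ref{S3} gives moment bounds at equilibrium. Section~\ref{S4} carries out the change of variables, and Section~\ref{S5} bounds the entropy. Section~\ref{S6} solves the linearized equation and proves Proposition~\ref{Prop.Reg}. Theorem~\ref{Thm.Main} is proved in Section~\ref{S7}.

\section{Definitions and preliminary results}\label{S2}

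This section introduces the finite system and the observables used to control it. We write
\[
\ang y=(1+y^2)^{1/2},\qquad \omega(t)=\ang t^{-9/8},\qquad \phi\up(t,y)=\int_{-\infty}^y dy'\,\phi(t,y').
\]
We fix a smooth even $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Constants $c,C$ may depend on $\beta$ and change from line to line.

\subsection{The Airy$_\beta$ line ensemble}\label{S2.1}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the stationary solution of
\[
d\lambda_i=\sqrt{2/\beta}\,dB_i+\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j}-\frac{\lambda_i}{2}\,dt,
\]
which is well posed for all $\beta>0$ \cite{CL97}. By \cite{GXZ24} or \cite[Theorem 1.2]{HZ24}, any finite number of the curves $n^{1/6}\lambda_i(2n^{-1/3}t)-2n^{2/3}$ converge jointly in law, locally uniformly, as $n\to\infty$. The limit is $\{\mathcal A_i\}$. Time runs twice as fast as in those papers, so that $\beta=2$ gives the ensemble of \cite{DFZ26}.

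Put $x_i(t)=T^{-1}\big(n^{1/6}\lambda_i(2T^{1/2}n^{-1/3}t)-2n^{2/3}\big)$, $h_T^n(t,x)=\#\{i:x_i(t)\ge x\}$, and
\[
N=T^{3/2},\quad k=\frac{T^{1/2}}{2n^{1/3}},\quad D=\frac2{\beta N},\quad \gamma=\frac\beta2-1,\quad v(y)=ky+\frac1{2k},\quad P(y)=y+k^2y^2.
\]
The law of $\bx(t)$ has density $\Pi(\by)\propto\prod_{i<j}|y_i-y_j|^\beta\exp\big(-\beta N\sum_i\int_0^{y_i}v\big)$, and
\[
\partial_i\log\Pi=-\beta M_i,\qquad M_i=Nv(y_i)-\sum_{j\neq i}\frac1{y_i-y_j}.
\]
All functions of $\by$ whose expectations we take are symmetric. For a function $a$ bounded between positive constants, let $\mathcal L^a=D\,\Pi^{-1}\sum_i\partial_i(a(y_i)\Pi\,\partial_i)$ be the operator of the Dirichlet form
\[
\mathcal E^a(f,g)=D\,\E_\Pi\sum_i a(y_i)\,\partial_if\,\partial_ig .
\]
The form domain $\mathbb D$ is the closure of the symmetric functions in $C_c^\infty(\R^n)$. The operator $\mathcal L^1$ preserves symmetric polynomials without raising their degree, so it has an orthonormal basis of polynomial eigenfunctions. It\^o's formula, applied to these, shows that $\bx(t)$ is reversible with generator $\mathcal L^1$.

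\subsection{The Stieltjes transform}
For a configuration $\by$, let $\mu=N^{-1}\sum_i\delta_{y_i}$ and $\nu=\mu-\rho_k$. Here $\rho_k(y)=\pi^{-1}\sqrt{(-P(y))_+}$ is a semicircle density with the same mass $(2k)^{-3}$ as $\mu$. It increases to $\rho_0(y)=\pi^{-1}\sqrt{(-y)_+}$ as $k\downarrow0$. We write $\mu(f)=\int f\,d\mu$, and similarly for other measures. Set
\[
Y(w)=v(w)+\int\frac{\mu(dy)}{y-w},\qquad Y_k(w)=v(w)+\int\frac{\rho_k(y)dy}{y-w},\qquad \Delta=Y-Y_k .
\]
Both $Y$ and $Y_k$ map $\HH$ into itself, and $Y_k^2=P$. We will also need
\begin{equation}\label{Eq.Phi}
\Phi=\Delta^2(\Delta+3Y_k)=Y^3-3PY+2PY_k .
\end{equation}
For a function $\zeta$, define
\[
\cB(\zeta)=\frac1{N^2}\sum_i\big(2\zeta(y_i)M_i-\zeta'(y_i)\big)=2\mu(v\zeta)-\iint\frac{\zeta(y)-\zeta(y')}{y-y'}\mu(dy)\mu(dy').
\]
Direct computation gives
\begin{equation}\label{Eq.Div}
\cB\Big(\frac1{\cdot-w}\Big)=Y(w)^2-P(w),\qquad -\frac1\Pi\sum_i\partial_i\big(\zeta(y_i)\Pi\big)=\frac{\beta N^2}2\cB(\zeta)+\gamma N\mu(\zeta').
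\end{equation}
Since $\Pi$ vanishes on the diagonals, integration by parts gives the loop equation
\begin{equation}\label{Eq.Loop}
\E_\Pi\Big[G\cdot\Big(\frac{\beta N^2}2\cB(\zeta)+\gamma N\mu(\zeta')\Big)\Big]=\E_\Pi\sum_i\zeta(y_i)\partial_iG .
\end{equation}

Let $S(\alpha,m)$ be the set of real $f$ with $|f^{(j)}(y)|\le\ang y^{-\alpha-j}$ for $j\le m$. We measure the distance from equilibrium by
\[
\Xi=\sup_{f\in S(1/8,3)}|\nu(f)|,\qquad \Theta=\sum_{i:\,y_i>0}\min(y_i^2,y_i),\qquad \cN=N^2(\Xi^2+\Xi^3)+N\Theta .
\]
Taking $f$ proportional to the real or imaginary part of $(y-w)^{-1}$ shows that
\begin{equation}\label{Eq.DeltaXi}
|\Delta(w)|\le C\,\Xi\,\ang{|w|}^{-7/8}\big(\ang{|w|}/|\Im w|\big)^4 .
\end{equation}
For $N\ge1$ and $\e>0$, Young's inequality gives
\begin{equation}\label{Eq.Young}
(1+N\Xi)(1+\Xi)\le\e\cN+C_\e .
\end{equation}

For $f\in S(\alpha,m+1)$ with $\alpha>0$, let $\tilde f(y+\im\eta)=\chi(\eta/\ang y)\sum_{j\le m}f^{(j)}(y)(\im\eta)^j/j!$. The Helffer--Sj\"ostrand formula reads
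\begin{equation}\label{Eq.HS}
f(x)=\frac1\pi\int_{\mathbb C}d^2w\,\frac{\bar\partial\tilde f(w)}{x-w},\qquad |\bar\partial\tilde f(y+\im\eta)|\le C\ang y^{-\alpha-m-1}|\eta|^m\mathbf 1_{|\eta|\le2\ang y}.
\end{equation}
Taking $m=20$, we set $[f,\Upsilon]=\pi^{-1}\int_{\mathbb C}\bar\partial\tilde f\,\Upsilon$ for $\Upsilon$ holomorphic off the real line. Thus $[f,\Delta]=\nu(f)$ and $\cB(f)=[f,Y^2-P]$. By \eqref{Eq.DeltaXi} and \eqref{Eq.HS}, $|[f,\Delta^2]|\le C\Xi^2$ for $f\in S(\alpha,25)$. If $k\le1$ and $f\in S(9/8,25)$, then in the same way
\begin{equation}\label{Eq.Bracket}
|[f,\Phi]|\le C(\Xi^2+\Xi^3),\qquad |[f',Y^2-P]|\le C(\Xi+\Xi^2).
\end{equation}
For compactly supported $f$, Green's formula gives $\int_\R f\,\Upsilon(\cdot+\im\eta)=2\im\int_\HH\bar\partial\tilde f\,\Upsilon(\cdot+\im\eta)$. Hence, for $\eta,k\le1$ and with $C$ depending only on the support and the $C^{25}$ norm of $f$,
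\begin{equation}\label{Eq.Shift}
\begin{gathered}
\Big|\int f\,\Delta(\cdot+\im\eta)\Big|\le C\Xi,\qquad
\Big|[f,\Delta^2]-\frac1\pi\int f\,\Im\Delta^2(\cdot+\im\eta)\Big|\le C\eta\,\Xi^2,\\
\Big|[f,\Phi]-\frac1\pi\int f\,\Im\Phi(\cdot+\im\eta)\Big|\le C\eta(\Xi^2+\Xi^3).
\end{gathered}
\end{equation}
Finally, if $\zeta$ is supported in $(0,\infty)$, substituting $\mu=\rho_k+\nu$ in $\cB$ gives
\begin{equation}\label{Eq.BVac}
\cB(\zeta)=2\mu\big(\zeta\sqrt P\big)+[\zeta,\Delta^2].
\end{equation}

\section{Moment bounds}\label{S3}

In this section $\by$ has law $\Pi$. We use the sub-Gaussian and sub-exponential norms $\|X\|_{\rm G}=\sup_{q\ge1}q^{-1/2}\|X\|_q$ and $\|X\|_{\rm E}=\sup_{q\ge1}q^{-1}\|X\|_q$.

\subsection{The local law and the upper tail}

\begin{lemma}\label{Lem.LL}
For all $T,R>0$ and $n\ge1$,
\[
\|\Xi\|_{\rm G}\le \frac CN,\qquad \big\|\#\{i:y_i\ge R\}\big\|_{\rm E}\le \frac{C}{NR^{3/2}},\qquad \|\Theta\|_{\rm E}\le\frac CN .
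\]
\end{lemma}

\begin{proof}
Fix $w$ with $\eta=\Im w>0$ and an integer $q\ge1$. Put $Q=Y(w)^2-P(w)$ and $\delta=\sqrt q/(N\eta)$. Apply \eqref{Eq.Loop} with $\zeta=(y-w)^{-1}$ and $G=Q^{q-1}\bar Q^q$. Since $\mu(|y-w|^{-2})\le|Y|/\eta$,
\[
\E|Q|^{2q}\le C\delta\,\E\big[|Y||Q|^{2q-1}\big]+C\delta^2\,\E\big[|Y|^2|Q|^{2q-2}\big].
\]
By H\"older's inequality, $\|Q\|_{2q}\le C\delta\|Y\|_{2q}$. Let $d=\min_\pm|Y\pm Y_k|$. Then $|Q|\ge d\max(d,|Y_k|)$ and $|Y|\le d+|Y_k|$, which gives $\|d\|_{2q}\le C\delta$.

Both $Y$ and $Y_k$ lie in $\HH$, so $|\Im\Delta|\le d$. The Schwarz formula on the circle of radius $\eta/2$ around $w$ now gives $\|\Delta'(w)\|_{\rm G}\le C/(N\eta^2)$. Integrating down from $\im\infty$ yields $\|\Delta(w)\|_{\rm G}\le C/(N\eta)$. The bound on $\Xi$ follows from \eqref{Eq.HS} with $m=2$.

Next let $\chi_+=(1-\chi)\mathbf 1_{y>0}$, $X=\sum_i\chi_+(y_i)$ and $\zeta=\chi_+/\sqrt y$. By \eqref{Eq.BVac}, $\cB(\zeta)\ge2X/N-C\Xi^2$. Also $|\mu(\zeta')|\le C\Xi$ and $|\sum_i\zeta(y_i)\partial_iX|\le CX$. Therefore \eqref{Eq.Loop} with $G=X^{q-1}$ gives
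\[
N\,\E X^q\le C\,\E\big[(N^2\Xi^2+N\Xi+q)X^{q-1}\big],
\]
and so $\|X\|_{\rm E}\le C/N$. This proves the second bound for $R=2$. Replacing $T$ by $RT/2$ proves it for all $R$, and summing over dyadic $R$ gives the third.
\end{proof}

\subsection{Height observables}
From now on $N\ge1$ and $k\le1$. For a probability density $r$ with respect to $\Pi$, we write $\E_r$ for expectation under $r\Pi$.

\begin{lemma}\label{Lem.Height}
Fix $B\ge1$. The following hold with constants that may depend on $B$.
\begin{enumerate}
\item[(a)] If $\phi\in S(9/8,2)$, then $|\nu(\phi\up)|\le C(\Xi+\Theta/N)$.
\item[(b)] $\E_\Pi\exp\big(BN\,\#\{i:y_i\ge-B\}\big)\le e^{CN^2}$.
\item[(c)] Suppose $\E_r\log r\le\cH$. Then $\E_r[N^2\Xi^2+N\Theta]\le C(1+\cH)$. For continuous $\phi$ supported in $[-B,B]$,
\[
N\big|\E_r\,\mu(\phi\up)-\E_\Pi\,\mu(\phi\up)\big|\le C\|\phi\|_\infty\big(\sqrt{1+\cH}+\cH/N\big).
\]
\end{enumerate}
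\end{lemma}

\begin{proof}
For (a), note that $\phi\up-\phi\up(\infty)\chi_+$ is a bounded multiple of an element of $S(1/8,3)$. For (b), bound the number of particles by $C_RN(1+\Xi)+\#\{i:y_i\ge R\}$, take $R$ large, and use Lemma~\ref{Lem.LL}. The first claim in (c) follows from Lemma~\ref{Lem.LL} and the entropy inequality $\E_rX\le\cH+\log\E_\Pi e^X$.

For the second claim, let $X_\phi=N(\mu(\phi\up)-\E_\Pi\mu(\phi\up))$, and assume $|\phi|\le\phi_0:=\chi(\cdot/B)$. On the ordered chamber $\Pi$ is log-supermodular, so increasing functions are positively correlated \cite{KR80}. The variables $X_{\phi_\pm}$ and $X_{\phi_0-\phi_\pm}$ are increasing and centered. Hence $\E e^{\tau X_{\phi_\pm}}\le\E e^{\tau X_{\phi_0}}$ for all real $\tau$. By Cauchy--Schwarz, (a) and Lemma~\ref{Lem.LL}, $\log\E e^{\tau X_\phi}\le C(1+\tau^2)$ for $|\tau|\le cN$. Now apply the entropy inequality with $|\tau|=\min(\sqrt{1+\cH},cN)$.
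\end{proof}

\begin{lemma}\label{Lem.Limit}
For $T\ge1$ and $\varphi\in C_c(\R^2)$, we have $\lim_{n\to\infty}\E e^{\ang{h_T^n,\varphi}}=\E e^{\ang{h_T,\varphi}}<\infty$.
\end{lemma}

\begin{proof}
The pairing $\ang{\min(h_T^n,j),\varphi}=\sum_{i\le j}\int dt\,\varphi\up(t,x_i(t))$ is a bounded continuous function of the top $j$ curves, so it converges in law. Lemma~\ref{Lem.Height}(b), stationarity and Jensen's inequality bound its exponential moments uniformly in $n$ and $j$. They also show that it converges to $\ang{h^n_T,\varphi}$ in $L^1$ as $j\to\infty$, uniformly in $n$. Both facts pass to $h_T$ by monotone convergence.
\end{proof}

\section{Transport of the dynamics}\label{S4}

In this section $\Psi=y+\psi$, where $\psi$ has compact support in $(-L,L)\times\R$. Constants depend on $\|\psi\|_{3/2,50}$ and on $\inf\Psi_y>0$, but not on the support. We use the variables $x=\Psi(t,y)$ and $x_i=\Psi(t,y_i)$ interchangeably with $y$ and $y_i$. The quantities $\mu,\nu,\Phi,\Xi,\Theta$ always refer to $\by$.

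\subsection{The transported potential}
Put $a=\Psi_y^{-2}$ and $b=a-1$. Regard $m=\Psi_y^{-1/2}$ as a function of $(t,x)$, and define $s(t,x)$ by $s_x=\Psi_t$ and $s(t,-\infty)=0$. With $\Omega=\sqrt\Pi$, set
\[
\kappa=-\frac{s_t+\frac12s_x^2}{2D}-D\frac{m_{xx}}m,\qquad \cU^a=\frac D\Omega\sum_i\partial_i\big(a(y_i)\partial_i\Omega\big),
\]
\[
K_t(\by)=\sum_i\kappa(t,x_i)+\cU^1(\bx)-\cU^a(\by).
\]
Differentiating in $x$ and comparing with \eqref{Eq.Force} shows that
\begin{equation}\label{Eq.Prim}
(V^\Psi)\up(t,x)=x-ay-\tfrac12s_t-\tfrac14s_x^2 .
\end{equation}
A \emph{variation} of $\Psi$ is a family $\Psi_\e=\Psi+\e\Psi_y\xi$, with $\xi$ compactly supported in $(-L,L)\times\R$. A dot denotes $\partial_\e|_{\e=0}$ at fixed $\by$.

\begin{lemma}\label{Lem.K}
If $k$ is small enough in terms of $N$ and $\psi$, then
\begin{equation}\label{Eq.K}
K_t=\frac{\beta N^2}2\Big\{\mu\big((V^\Psi)\up\circ\Psi\big)+\frac23\rho_0(yb)-\frac13[b,\Phi]\Big\}+Nc_t+\cR_t ,
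\end{equation}
where $c_t$ is deterministic, $|c_t|\le C\omega(t)$, and $|\cR_t|\le C\omega(t)(1+N\Xi)(1+\Xi)$. For a variation and small enough $k$, the derivatives $\dot c_t$ and $\dot\cR_t$ obey the same bounds, with $C$ depending also on $\|\xi\|_{3/2,50}$.
\end{lemma}

\begin{proof}
Let $M_i'=\partial_iM_i=Nk+\sum_{j\ne i}(y_i-y_j)^{-2}$. For any function $f$, evaluated at $y_i$ inside the sums,
\[
\cU^f=\frac\beta{2N}\sum_i\big(f(M_i^2-M_i')-f'M_i\big)+\frac\gamma N\sum_i\big(fM_i'+f'M_i\big).
\]
For $f=1$ the three-body terms cancel, as in \cite{Cal71}. This leaves
\[
\cU^1=\frac{\beta N}2\sum_iP(y_i)+\frac\gamma N\sum_{i\ne j}(y_i-y_j)^{-2}+\mathrm{const}.
\]
For $f=b$, we use the expansion $NY(w)=(y_i-w)^{-1}+M_i+M_i'(w-y_i)+\cdots$. The brackets of $b$ with $(y_i-w)^{-1}$, $(y_i-w)^{-2}$, $(y_i-w)^{-3}$ are $b$, $-b'$, $b''/2$, and its bracket with an entire function is zero. Hence
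\[
\frac{N^3}3[b,Y^3]=\sum_i\Big(b(M_i^2-M_i')-b'M_i+\frac{b''}6\Big),\qquad N^2[b',Y^2]=\sum_i(2b'M_i-b'').
\]
Since $\cU^a=\cU^1+\cU^b$, we obtain the exact formula
\begin{equation}\label{Eq.KExact}
\begin{aligned}
K_t={}&\frac{\beta N^2}2\Big\{\mu\big(P(x)-P(y)-\tfrac12s_t-\tfrac14s_x^2\big)-\frac13[b,Y^3]\Big\}\\
&+\gamma N\Big\{\iint\sj\,d\mu\,d\mu-k\mu(b)-\frac12[b',Y^2-P]\Big\}+\mu(\mathsf d),
\end{aligned}
\end{equation}
where, suppressing $t$,
\[
\sj(y,y')=\frac1{(\Psi(y)-\Psi(y'))^2}-\frac{a(y)+a(y')}{2(y-y')^2},\qquad
\mathsf d=\Big(\frac\beta{12}-\frac\gamma2\Big)b''-\gamma\,\sj(y,y)-\frac{2m_{xx}}{\beta m}.
\]

By \eqref{Eq.Phi}, $\frac13[b,Y^3]=\frac13[b,\Phi]+\mu(bP)-\frac23\rho_k(bP)$. For small $k$, we may replace $P(y)$ by $y$ and $\rho_k$ by $\rho_0$ in the integrals of the first line, and drop $k\mu(b)$, at a cost of at most $\omega(t)(1+\Xi)$. By \eqref{Eq.Prim}, the first line then becomes the main term of \eqref{Eq.K}.

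It remains to bound the second line. We have $|\partial_y^j\psi|\le C\omega(t)\ang y^{-1/8-j}$. We claim that
\begin{equation}\label{Eq.j}
|\partial_y^i\partial_{y'}^j\sj|\le C\omega(t)\ang y^{-25/16-i}\ang{y'}^{-25/16-j}\qquad(i,j\le3).
\end{equation}
Assume $|y|\le|y'|$. The function $(y-y')^2\sj$ is symmetric and vanishes on the diagonal, so it vanishes there to second order. If $|y-y'|\le\ang{y'}/2$, Taylor's formula bounds the left side of \eqref{Eq.j} by $C\omega(t)\ang y^{-25/8-i-j}$. Otherwise, direct differentiation bounds it by $C\omega(t)\ang y^{-9/8-i}\ang{y'}^{-2-j}$. Both bounds imply the claim.

Since $25/16>3/2$, the number $c_t=\gamma\iint\sj\,\rho_k\rho_k$ is $O(\omega(t))$. Applying the definition of $\Xi$ in each variable gives $\gamma\iint\sj\,d\mu\,d\mu=c_t+O(\omega(t)(\Xi+\Xi^2))$. The bracket with $b'$ is bounded by \eqref{Eq.Bracket}. Finally, $|\mathsf d|\le C\omega(t)\ang y^{-3}$, so $|\mu(\mathsf d)|\le C\omega(t)(1+\Xi)$. The functions $\dot b$, $\dot\sj$, $\dot{\mathsf d}$ satisfy the same bounds as $b$, $\sj$, $\mathsf d$, which gives the last assertion.
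\end{proof}

\subsection{Entropy and its variation}
Let $F_t(\bx)=\sum_i\varphi\up(t,x_i)$, where $\varphi$ is continuous with compact support in $(-L,L)\times\R$. Define
\[
d\PP'=Z^{-1}\exp\Big(\int_{-L}^Ldt\,F_t(\bx(t))\Big)d\PP,
\]
with $Z$ the normalizing constant. Let $r_t\Pi$ be the law of $\by(t)=\Psi^{-1}(t,\bx(t))$ under $\PP'$. Time integrals below are over $[-L,L]$. Put
\[
W_t(\by)=F_t(\bx)-K_t(\by),\qquad \cH=\int dt\,\E_{r_t}W_t-\log Z .
\]

\begin{lemma}\label{Lem.Ent}
The following statements hold.
\begin{enumerate}
\item[(a)] $\E_{r_t}\log r_t\le\cH$ for all $t$, and $\frac D4\int dt\,\E_{r_t}\sum_ia(t,y_i)|\partial_i\log r_t|^2\le\cH$.
\item[(b)] $\cH\le\int dt\,(\E_{r_t}W_t-\E_\Pi W_t)$.
\item[(c)] For any variation of $\Psi$, with $F$ fixed, $\big|\int dt\,\E_{r_t}\dot W_t\big|\le\|\dot a/a\|_\infty\,\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_t^+$ and $G_t^-$ be the conditional expectations of $e^{\int_t^LF}$ and $e^{\int_{-L}^tF}$ given $\bx(t)$. By the Feynman--Kac formula and reversibility, they solve $(\pm\partial_t+\mathcal L^1+F)G^\pm=0$ in the space $L^2_t\mathbb D\cap H^1_t\mathbb D'$ of variational solutions \cite[Chapter 3]{LM72}. The law of $\bx(t)$ under $\PP'$ is $G_t^+G_t^-\Pi/Z$. Define $g^\pm$ by
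\begin{equation}\label{Eq.Subst}
(\Omega G_t^\pm)(\bx)=(\Omega g_t^\pm)(\by)\prod_i m(t,x_i)e^{\pm s(t,x_i)/(2D)} .
\end{equation}
Then $r_t=g_t^+g_t^-/Z$ and $g^+_L=g^-_{-L}=1$. For a function $f(t,y)$, the identity $m_t+s_xm_x+\frac12s_{xx}m=0$ gives
\[
(\pm\partial_t|_x+D\partial_x^2+\kappa)\big(me^{\pm s/(2D)}f\big)=me^{\pm s/(2D)}\big(\pm\partial_t|_yf+D\partial_y(a\partial_yf)\big).
\]
Also $\Omega\,\mathcal L^a\Omega^{-1}=D\sum_i\partial_ia(y_i)\partial_i-\cU^a$. Together these give
\begin{equation}\label{Eq.g}
(\pm\partial_t+\mathcal L^a+W_t)g^\pm=0 .
\end{equation}
To justify this, note that for fixed $n$ the ratio $\Omega(\by)/\Omega(\bx)$ and the product in \eqref{Eq.Subst} are bounded above and below, and have bounded derivatives on all of $\R^{1+n}$. So \eqref{Eq.Subst} is an isomorphism of the variational space, and the computation extends to it from smooth functions. The functions $g^\pm$ are bounded above and below, and $W$ is bounded by \eqref{Eq.KExact}.

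Put $I_t^\pm=D\,\E_{r_t}\sum_ia(t,y_i)|\partial_i\log g_t^\pm|^2$. By \eqref{Eq.g} and the chain rule, $\pm\frac d{dt}\E_{r_t}\log g_t^\pm=I_t^\pm-\E_{r_t}W_t$. Integrating these two equations from $\pm L$ to $t$ and adding, we find
\[
\E_{r_t}\log r_t+\int_t^LI^++\int_{-L}^tI^-=\cH .
\]
All three terms are nonnegative. Hence $\E_{r_t}\log r_t\le\cH$ and $\int I^\pm\le\cH$, which proves (a). Similarly, $\frac d{dt}\E_\Pi\log g_t^+\le-\E_\Pi W_t$. Thus $\log Z\ge\E_\Pi\log g^+_{-L}\ge\int dt\,\E_\Pi W_t$, which is (b).

For (c), let $g^{+,\e}$, $a^\e$, $W^\e$ correspond to $\Psi_\e$. The quantity $\E_\Pi[g_t^{+,\e}g_t^-]$ equals $Z$ at both $t=\pm L$. By \eqref{Eq.g},
\[
\int dt\,\E_\Pi\big[(W^\e-W)g^{+,\e}g^-\big]=\int dt\,(\mathcal E^{a^\e}-\mathcal E^a)(g^{+,\e},g^-).
\]
The energy estimate for \eqref{Eq.g} shows that $g^{+,\e}\to g^+$ in $L^2_t\mathbb D$. Divide by $\e Z$ and let $\e\to0$. The right side is then at most $\|\dot a/a\|_\infty\int\sqrt{I^+I^-}$ in absolute value, which proves (c).
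\end{proof}

\section{Entropy bounds}\label{S5}

In this section we show that $\cH$ stays bounded when the force is regular. The term $[b,\Phi]$ in \eqref{Eq.K} is not small, so the constant in front of the Fisher information in the next lemma is essential.

\subsection{A local energy inequality}

\begin{lemma}\label{Lem.Energy}
Let $A\in C_c^{30}(\R)$ be nonnegative. Let $\vartheta\in C_c^\infty(0,\infty)$ take values in $[0,1]$, and assume that $A>0$ on its support. For every $\e>0$ there is $C_\e$ such that for all $N\ge1$, $k\le1$, and all densities $r\in\mathbb D$ bounded above and below,
\[
\frac{\beta N^2}2\,\E_r\Big[\frac13[A,\Phi]+\mu(\vartheta Ay)\Big]\le\frac D4\,\E_r\sum_i(A(y_i)+\e)|\partial_i\log r|^2+\e\,\E_r\cN+C_\e .
\]
The constant depends on $A$ only through its support, its $C^{30}$ norm, and its minimum on $\operatorname{supp}\vartheta$.
\end{lemma}

\begin{proof}
Let $\eta$ be small, and let $\pk(y)=\pi^{-1}\eta/(y^2+\eta^2)$ be the Poisson kernel. Write $\Delta(y+\im\eta)=p+\im q$ and $Y_k(y+\im\eta)=p_0+\im q_0$, so that $q_0\geq0$ and $q+q_0\ge0$. Set
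\[
A_\eta=\pk*A,\qquad f=\vartheta\sqrt P,\qquad \zeta_1=\pk*(Ap),\qquad \zeta=\zeta_1+fA_\eta .
\]
We start from
\[
\frac D4A_\eta(y_i)|\partial_i\log r|^2\ge\zeta(y_i)\partial_i\log r-\frac{\zeta(y_i)^2}{DA_\eta(y_i)},
\]
sum over $i$, and integrate by parts using \eqref{Eq.Div}. We have $|\mu(\zeta')|\le C_\eta\Xi(1+\Xi)$. The dependence of $p$ on $\by$ produces one more term, which is at most $C_\eta(1+\Xi)$ because $|\partial_ip|\le1/(N\eta^2)$. Thus
\begin{equation}\label{Eq.Fisher}
\frac D4\,\E_r\sum_iA_\eta(y_i)|\partial_i\log r|^2\ge\frac{\beta N^2}2\,\E_r\big[\cB(\zeta)-\mu(\zeta^2/A_\eta)\big]-C_\eta\E_r\big[(1+N\Xi)(1+\Xi)\big].
\end{equation}
By \eqref{Eq.BVac}, $\cB(\zeta)-\mu(\zeta^2/A_\eta)=J_1+J_2+J_3$, where
\[
J_1=\cB(\zeta_1)-\mu(\zeta_1^2/A_\eta),\quad J_2=\mu\big((2\vartheta-\vartheta^2)A_\eta P\big),\quad J_3=[fA_\eta,\Delta^2]-2\mu(f\zeta_1).
\]
Below, $o(1)$ denotes a deterministic quantity that tends to $0$ with $\eta$, uniformly in $N$ and $k$.

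\medskip\noindent\textbf{Step 1.} We bound $J_1$ and $J_2$. By \eqref{Eq.Div},
\[
\cB(\zeta_1)=\frac1\pi\int Ap\,\Im(Y^2-P)(\cdot+\im\eta)=\frac2\pi\int A\big(p^2(q+q_0)+p_0pq\big).
\]
By Cauchy--Schwarz, $\zeta_1^2\le A_\eta\cdot\pk*(Ap^2)$. Also $\pi\,\pk*\mu\le q+q_0$. Hence
\[
J_1\ge\frac1\pi\int A\big(p^2(q+q_0)+2p_0pq\big)=\frac1\pi\int A\Big(\frac13\Im\Phi(\cdot+\im\eta)+q^2\Big(q_0+\frac q3\Big)\Big).
\]
Since $q\ge-q_0$, we have $q^2(q_0+q/3)\ge q_+^3/3$. Using \eqref{Eq.Shift}, $P(y)\ge y$, and $A_\eta\to A$, we get
\begin{equation}\label{Eq.J12}
J_1+J_2\ge\frac13[A,\Phi]+\mu(\vartheta Ay)+\frac1{3\pi}\int Aq_+^3-o(1)\frac{\cN}{N^2}.
\end{equation}

\medskip\noindent\textbf{Step 2.} We show that the two terms of $J_3$ nearly cancel. Let $\sigma=\pk*(f\nu)-f\,\pk*\nu$. Since $f\mu=f\nu$ and $q=\pi\,\pk*\nu$,
\[
2\mu(f\zeta_1)=\frac1\pi\int fA\,\Im\Delta^2(\cdot+\im\eta)+2\int Ap\,\sigma .
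\]
By \eqref{Eq.Shift} and the convergence $A_\eta\to A$ in $C^{25}$, it follows that $|J_3|\le o(1)\Xi^2+2|\int Ap\,\sigma|$.

Choose smooth cutoffs $\chi_1,\chi_2$ with compact support in $\{y>0:A>0\}$, such that $\chi_1=1$ near $\operatorname{supp}\vartheta$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$. Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ is the Stieltjes transform of $\chi_2\nu=\chi_2\mu$. This positive measure has mass at most $C\min(\Xi,\Theta/N)$. Near $\operatorname{supp}\chi_1$, the function $\Delta_2$ is holomorphic, real on the real line, and $O(\Xi)$. We have
\[
\sigma(y)=\int\pk(y-y')\big(f(y')-f(y)\big)\chi_2(y')\mu(dy')-\frac{f(y)}\pi\Im\Delta_2(y+\im\eta).
\]
The kernel here is at most $C\eta/(\eta+|y-y'|)$, so $\|\sigma\|_{L^2}\le C\sqrt\eta\,\Xi$. Moreover, $(1-\chi_1)\sigma=(1-\chi_1)\pk*(f\mu)$ is $O(\eta\Xi)$ together with its derivatives. By \eqref{Eq.Shift},
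\[
\Big|\int Ap\,\sigma\Big|\le C\eta\,\Xi^2+C\sqrt\eta\,\Xi\,\|\chi_1p\|_{L^2}.
\]

Let $q_1=\Im\Delta_1(\cdot+\im\eta)\ge0$. The Hilbert transform is an isometry of $L^2$, so $\|\chi_1p\|_{L^2}\le\|q_1\|_{L^2}+C\Xi$. Near $\operatorname{supp}\chi_2$ we have $A\ge c$ and $q_1\le q+q_0\le q+C$. Elsewhere $q_1\le C\Xi$. Thus $q_1^2\le C(1+\Xi)q_1+CAq_+^3$ everywhere. Since $\int q_1=\pi\mu(\chi_2)$, we conclude that
\[
|J_3|\le o(1)\Big(\frac{\cN}{N^2}+\int Aq_+^3\Big).
\]
For small $\eta$, the last integral is absorbed by the one in \eqref{Eq.J12}, and $A_\eta\le A+\e$. The lemma now follows from \eqref{Eq.Fisher} and \eqref{Eq.Young}.
\end{proof}

\subsection{Main proposition}\label{S5.2}
Fix a regular force $V$. In this subsection and in Section~\ref{S7.1}, we denote its deformation by $\Psi^\circ=y+\psi^\circ$. We apply Section~\ref{S4} to the truncation
\[
\psi=\chi(\ell/R)\,\psi^\circ,\qquad R=N^{16},\qquad L=3R .
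\]
For large $N$, the constants of Lemma~\ref{Lem.K} do not depend on $N$. We always take $n$ large in terms of $N$, so that $k$ is as small as needed.

Let $e=(V-V^\Psi)\up\circ\Psi$, and define $e^\circ$ and $a^\circ$ in the same way from $\Psi^\circ$. Condition (R1) says that $e^\circ=0$ for $y\le0$, and (R2) says that $e^\circ<a^\circ y$ for $y>0$. By \eqref{Eq.Force}, $\|e_y^\circ\|_{7/2,40}<\infty$. Consequently
\begin{equation}\label{Eq.eVac}
|e^\circ|+|e_y^\circ|\le C\ang t^{-3/2}\min(y_+^3,1).
\end{equation}
For any $R'\ge1$, a function $f$ supported in $\{\ell\ge R'\}$ satisfies
\begin{equation}\label{Eq.Far}
|\partial_y^jf|\le C\|f\|_{7/2,40}\,(R')^{-1/8}\,\omega(t)\ang y^{-9/8-j}\qquad(j\le40).
\end{equation}
Applying this to $e_y-e_y^\circ$ with $R'=R$, and using Lemma~\ref{Lem.Height}(a), we get
\begin{equation}\label{Eq.eCut}
N^2|\nu(e-e^\circ)|\le C\omega(t)(1+\cN/N^2).
\end{equation}

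Given $\varphi\in C_c(\R^2)$, let $\PP'$ be the tilt of $\PP$ by $\exp\ang{h_T^n,\frac{\beta N}2V+\varphi}$, and put $\phi=\Psi_y\cdot\varphi\circ\Psi$. For large $N$, the function $\phi$ is not affected by the truncation. By Lemma~\ref{Lem.K},
\begin{equation}\label{Eq.W}
W_t=\frac{\beta N^2}2\Big\{\mu(e)-\frac23\rho_0(yb)+\frac13[b,\Phi]\Big\}-Nc_t-\cR_t+N\mu(\phi\up).
\end{equation}

\begin{proposition}\label{Prop.Ent}
For each compact subset of $\R^2$ there are $c,C>0$ such that the following holds for large $N$ and $n\ge n_0(N)$. If $\varphi$ is continuous, supported in that set, and $\|\varphi\|_\infty\le cN$, then
\[
\cH+\sup_t\E_{r_t}\cN\le C(1+\|\varphi\|_\infty^2).
\]
\end{proposition}

\begin{proof}
In Step 1 we bound $\cN$ in terms of $\cH$. In Step 2 we bound the main part of $W$ by a fraction of $\cH$, and in Step 3 we conclude.

\medskip\noindent\textbf{Step 1.} We claim that if $\|\varphi\|_\infty\le N$, then
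\begin{equation}\label{Eq.NH}
\E_{r_t}\cN\le C(1+\cH).
\end{equation}
By Lemmas~\ref{Lem.Height}(c) and \ref{Lem.Ent}(a), only the cubic term needs an argument. Lemma~\ref{Lem.Height}(b) and Jensen's inequality give $\|d\PP'/d\PP\|_2\le e^{CN^2}$. If $f\in S(1/8,3)$, then $f\circ\Psi^{-1}$ is a bounded multiple of an element of $S(1/8,3)$, and $|f\circ\Psi^{-1}-f|\le C\ang y^{-15/8}$. Hence $\Xi(\by)\le C(1+\Xi(\bx))$. By Cauchy--Schwarz and Lemma~\ref{Lem.LL}, there is $C_0$ with $\E_{r_t}[\Xi^3\mathbf 1_{\Xi>C_0}]\le Ce^{-N^2}$. On the complementary event $\Xi^3\le C_0\Xi^2$. This proves \eqref{Eq.NH}.

\medskip\noindent\textbf{Step 2.} By \eqref{Eq.eVac}, the ratio $e^\circ/(\omega(t)\min(y^2,y))$ tends to zero as $(t,y)$ leaves compact subsets of $\{y>0\}$. Together with (R2), this gives $\delta\in(0,1/4)$, independent of $N$, such that $a\ge3\delta$ everywhere and $e^\circ\le(a^\circ-2\delta)y$ for $y>0$.

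Fix $\e>0$. Choose a compact set $\mathsf K\subset\{y>0\}$ outside which the ratio is at most $\e$. Choose $\vartheta$ as in Lemma~\ref{Lem.Energy} with $\vartheta(y)=1$ on $\mathsf K$. Next choose $R_1$ so large that $\mathsf K\subset\{\ell\le R_1\}$ and that $b_1=\chi(\ell/R_1)b$ satisfies
\[
|b-b_1|\le\delta/2,\qquad N^2|[b-b_1,\Phi]|\le\e\,\omega(t)\cN .
\]
This is possible by \eqref{Eq.Far} and \eqref{Eq.Bracket}. If $k^2R_2\le1$, then $|Y_k(w)|\le CR_2^{1/2}$ for $|w|\le 4R_2$. So \eqref{Eq.DeltaXi}, with an almost analytic extension at scale $R_2$, gives $N^2|[\chi(\cdot/R_2),\Phi]|\le CR_2^{-1/4}\cN$. We choose $R_2$ so that this is at most $\e\cN/R_1$, and so that $\chi(y/R_2)=1$ on the supports of $b_1$ and $\vartheta$. For $|t|\le2R_1$, put
\[
A(t,y)=b_1(t,y)+(1-2\delta)\chi(y/R_2).
\]

For large $N$, the function $A$ does not depend on $N$. It is nonnegative, at least $\delta$ on $\operatorname{supp}\vartheta$, and equal to $a^\circ-2\delta$ on $\mathsf K$. Therefore
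\[
e^\circ\le\vartheta Ay\,\mathbf 1_{|t|\le2R_1}+\e\,\omega(t)\min(y_+^2,y_+).
\]
Furthermore, $A+\delta/2\le a-\delta\le(1-\delta')a$, where $\delta'>0$ depends on neither $\e$ nor $N$. Apply Lemma~\ref{Lem.Energy} at almost every $|t|\le2R_1$, with $\min(\delta/2,\e/R_1)$ in place of $\e$. Using Lemma~\ref{Lem.Ent}(a) and \eqref{Eq.NH}, we obtain
\begin{equation}\label{Eq.MainPart}
\frac{\beta N^2}2\int dt\,\E_{r_t}\Big[\frac13[b,\Phi]+\mu(e^\circ)\Big]\le(1-\delta')\cH+C\e(1+\cH)+C_\e .
\end{equation}

\medskip\noindent\textbf{Step 3.} Insert \eqref{Eq.W} into Lemma~\ref{Lem.Ent}(b). Deterministic terms cancel. With $\E_\Pi$ in place of $\E_{r_t}$, the left side of \eqref{Eq.MainPart} is $O(1)$, by \eqref{Eq.Bracket}, \eqref{Eq.eVac} and Lemma~\ref{Lem.LL}. The terms $\nu(e-e^\circ)$ and $\cR_t$ are bounded using \eqref{Eq.eCut}, \eqref{Eq.Young} and \eqref{Eq.NH}. The last term of \eqref{Eq.W} is bounded using Lemma~\ref{Lem.Height}(c). For large $N$ the result is
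\[
\cH\le(1-\delta'+C\e)\cH+C_\e+C\|\varphi\|_\infty\big(\sqrt{1+\cH}+\cH/N\big).
\]
Since $\cH$ is finite, taking $\e$ and $c$ small gives $\cH\le C(1+\|\varphi\|^2_\infty)$. Now use \eqref{Eq.NH} once more.
\end{proof}

\section{The linearized equation}\label{S6}

This section is deterministic. We invert the derivative of $\Psi\mapsto V^\Psi$ and deduce Proposition~\ref{Prop.Reg}.

\subsection{Inverting the linearization}
Let $\Psi_\e=\Psi+\e\Psi_y\xi$. At fixed $x$, the derivatives in $\e$ of $y$, of $-ay$ and of $s_x$ are $-\xi$, $a(\xi+2y\xi_y)$ and $\Psi_y\xi_t$. Differentiating \eqref{Eq.Prim} gives the local identity
\begin{equation}\label{Eq.L}
\Psi_y\cdot\big(\partial_\e V^{\Psi_\e}|_{\e=0}\big)\circ\Psi=\sL\xi:=-\tfrac12\partial_t(a^{-1}\xi_t)+\partial_y\big(a(\xi+2y\xi_y)\big).
\end{equation}
In the variable $u=\sqrt{-y}$, this operator takes the form
\begin{equation}\label{Eq.Lu}
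2u\,\sL\xi=-\partial_t\big(a^{-1}\partial_t(u\xi)\big)-\partial_u\big(a\,\partial_u(u\xi)\big).
\end{equation}
To remove the degeneracy at the edge, we set $y=-|\bu|^2$ with $\bu\in\R^3$. Functions on $\{y\le0\}$ become functions on $\R^4$ that are radial in $\bu$, and
\[
\sL\xi=-\tfrac12\partial_t(a^{-1}\xi_t)-\tfrac12\nabla_\bu\cdot(a\nabla_\bu\xi)+a_y\xi
\]
is uniformly elliptic. Let $\cC^m_\alpha$ be the space of such functions with finite weighted H\"older norm
\[
\|f\|_{C^{m,1/2}(|z|\le2)}+\sup_{\tau\ge1}\tau^\alpha\|f(\tau\,\cdot)\|_{C^{m,1/2}(1\le|z|\le2)},\qquad z=(t,\bu).
\]

The derivative $\partial_y$ is bounded from $\cC_\alpha^{m+2}$ to $\cC^m_{\alpha+2}$. To see this, use $f_y=-\frac12\int_0^1d\tau\,\tau^2(\nabla_\bu^2f)(t,\tau\bu)$ where $|\bu|\le2\ang t$, and $f_y=-f_u/(2u)$ where $|\bu|\ge\ang t$. Hence a function in $\cC_\alpha^{2m}$ has finite $\|\cdot\|_{\alpha,m}$ norm on $\{y\le0\}$. We extend it to $y>0$, with comparable norm, by a reflection $\sum_{j=1}^{m+1}c_jf(t,-jy)$ that matches $m$ derivatives at $y=0$. Conversely, $\|f\|_{\alpha,m+1}<\infty$ implies $f\in\cC^m_\alpha$.

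\begin{lemma}\label{Lem.Iso}
If $a>0$ and $a-1\in\cC_{7/2}^{m+2}$, then $\sL:\cC_{3/2}^{m+2}\to\cC_{7/2}^m$ is an isomorphism.
\end{lemma}

\begin{proof}
For $a=1$ the inverse is given by the Newtonian potential on $\R^4$, because $0<3/2<2$. In general, $\sL$ is a small perturbation of this operator outside a large ball. Combining this with interior Schauder estimates gives $\|\xi\|\le C\|\sL\xi\|+C\sup_{|z|\le C}|\xi|$ in the norms of the two spaces.

If $\sL\xi=0$, then $u\xi$ solves the homogeneous equation \eqref{Eq.Lu} and vanishes at $u=0$ and at infinity. By the maximum principle, $\xi=0$. The usual compactness argument now gives $\|\xi\|\le C\|\sL\xi\|$, uniformly over the coefficients $1+\tau(a-1)$ with $\tau\in[0,1]$. The method of continuity completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop.Reg}}
The force $V^\Psi$ lies in $C_c^\infty(\R^2)$ and trivially satisfies (R1) and (R2). For $\tilde\Psi=y+\tilde\psi$, consider the map
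\[
(\tilde\psi,\theta)\mapsto\big(V^{\tilde\Psi}-V^\Psi-\theta V_1\big)\circ\tilde\Psi\qquad\text{on }\{y\le0\}.
\]
By \eqref{Eq.Force} and the identity $2yf_{yy}=-\frac12\nabla_\bu^2f-3f_y$, this is a smooth map from a neighborhood of $(\psi,0)$ in $\cC_{3/2}^{402}\times\R$ to $\cC_{7/2}^{400}$. It vanishes at $(\psi,0)$. By \eqref{Eq.L}, its derivative in $\tilde\psi$ there is $f\mapsto\Psi_y^{-1}\sL(f/\Psi_y)$, which is invertible by Lemma~\ref{Lem.Iso}.

The implicit function theorem gives a zero $\tilde\psi=\psi+O(\theta)$. Extending $\tilde\psi-\psi$ to $y>0$ by reflection, we obtain a deformation that satisfies (R1) for the force $V^\Psi+\theta V_1$. The integrand in (R2) is uniformly $O(\theta)$, so (R2) holds when $|\theta|$ is small. \qed

\section{Convergence of pairings}\label{S7}

We prove Theorem~\ref{Thm.Main} in Section~\ref{S7.1}. The formula for the variance used there is checked in Section~\ref{S7.2}.

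\subsection{Proof of Theorem~\ref{Thm.Main}}\label{S7.1}
We keep the notation of Section~\ref{S5.2} and write $\Gamma_T(\varphi)=\log\E_T^V[e^{\ang{H_T,\varphi}}]$. Step 1 proves (b), and Step 2 deduces (a).

\medskip\noindent\textbf{Step 1.} Fix $\varphi\in C_c^\infty(\R^2)$, with pullback $\phi$. Let $\sL^\circ$ be the operator \eqref{Eq.L} with coefficient $a^\circ$. Lemma~\ref{Lem.Iso} with $m=150$, followed by reflection, gives $\xi^\circ$ with $\|\xi^\circ\|_{3/2,70}<\infty$ and $\sL^\circ\xi^\circ=\phi$ on $\{y\le0\}$. We show in Section~\ref{S7.2} that
\begin{equation}\label{Eq.Var}
\frac2\beta\int dt\,\rho_0(\phi\,\xi^\circ)=\Sigma(\varphi).
\end{equation}

Consider the measure $\PP'$ associated with $\lambda\varphi$, where $|\lambda|\le cN$, and the variation given by $\xi=\chi(\ell/R)\xi^\circ$. By \eqref{Eq.W} and \eqref{Eq.L},
\[
\dot W_t=\frac{\beta N^2}2\Big\{\mu(e_y\xi)-\mu\big((\sL\xi)\up\big)-\frac23\rho_0(y\dot a)+\frac13[\dot a,\Phi]\Big\}-N\dot c_t-\dot\cR_t+\lambda N\mu(\phi\xi),
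\]
where $\dot a=a_y\xi-2a\xi_y$. The deterministic part of order $N^2$ integrates to zero. Indeed, the first term of $\sL\xi$ is a time derivative, and $\partial_y(\frac23y\rho_0)=\rho_0$, so
\[
\int dt\,\rho_0\Big((\sL\xi)\up+\frac23y\dot a\Big)=\int dt\int_{-\infty}^0dy\,\partial_y\Big(\frac23y\rho_0a\xi\Big)=0 .
\]
In $\int dt\,\dot W_t$ we may therefore replace $\mu((\sL\xi)\up)+\frac23\rho_0(y\dot a)$ by $\nu((\sL\xi)\up)$. The error is at most $1$ when $k$ is small.

The function $\sL\xi-\phi$ is the sum of a function that vanishes for $y\le0$ and a function supported in $\{\ell\ge R\}$. Both have bounded $\|\cdot\|_{7/2,40}$ norm. As in \eqref{Eq.eVac} and \eqref{Eq.eCut},
\[
N^2\big|\nu\big((\sL\xi)\up\big)-\nu(\phi\up)\big|\le C\omega(t)(1+\cN).
\]
The same bound holds for $N^2|[\dot a,\Phi]|$ by \eqref{Eq.Bracket}, and for $|\dot\cR_t|$ by Lemma~\ref{Lem.K}. It holds for $N^2|\mu(e_y\xi)|$ as well: use \eqref{Eq.eVac} for $e_y^\circ\xi$, and note that $N^2|(e_y-e_y^\circ)\xi|\le C\omega(t)\ang y^{-15/8}$ by \eqref{Eq.Far}. Finally, $N\mu(\phi\xi)=N\rho_0(\phi\xi^\circ)+O(\omega(t)(1+N\Xi))$.

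Put $X=N\int dt\,\nu(\phi\up)$ and $c_*=-\frac2\beta\int dt\,\dot c_t$. The number $c_*$ is bounded and does not depend on $\lambda$. The estimates above, \eqref{Eq.Var} and Proposition~\ref{Prop.Ent} give
\[
\int dt\,\E_{r_t}\dot W_t=-\frac{\beta N}2\big(\E'X-c_*-\lambda\Sigma(\varphi)\big)+O(1+\lambda^2).
\]
By Lemma~\ref{Lem.Ent}(c) and Proposition~\ref{Prop.Ent}, the left side is also $O(1+\lambda^2)$. Hence
\begin{equation}\label{Eq.Response}
\E'X=c_*+\lambda\Sigma(\varphi)+O\big((1+\lambda^2)/N\big).
\end{equation}

Now $X=\ang{h_T^n,\varphi}-N\int dt\,\rho_k(\phi\up)$, and the last integral tends to $\ang{h^{\Psi^\circ},\varphi}$ as $n\to\infty$. Moreover, $\E'X$ is the derivative in $\lambda$ of the log-Laplace transform of $X$ under the measure with $\lambda=0$. We subtract from \eqref{Eq.Response} its value at $\lambda=0$, integrate in $\lambda$, and let $n\to\infty$. By Lemma~\ref{Lem.Limit}, the Laplace transforms converge, and hence so do their derivatives. This proves \eqref{Eq.MainB}. The bound on the mean is \eqref{Eq.Response} at $\lambda=0$.

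\medskip\noindent\textbf{Step 2.} Let $\varphi'$ be continuous and supported in a fixed compact set, with $\|\varphi'\|_\infty\le cN$. By Proposition~\ref{Prop.Ent} and Lemma~\ref{Lem.Height}(c), the means of $\ang{h_T^n,\varphi'}$ under the measures associated with $\tau\varphi'$, $\tau\in[0,1]$, differ by at most $C\|\varphi'\|_\infty(1+\|\varphi'\|_\infty)$. Integrating in $\tau$ and letting $n\to\infty$ gives
\begin{equation}\label{Eq.Rough}
0\le\Gamma_T(\varphi')\le C(1+\|\varphi'\|_\infty^2).
\end{equation}

Given $\varphi\in C_c(\R^2)$ and $\e\in(0,1/2)$, write $\varphi=\varphi_1+\e\varphi_2$, with $\varphi_1$ smooth, $\|\varphi_2\|_\infty\le1$, and supports in a compact set independent of $\e$. By convexity of $\Gamma_T$,
\begin{align*}
\Gamma_T(\lambda\varphi)&\le(1-\e)\,\Gamma_T\big(\lambda\varphi_1/(1-\e)\big)+\e\,\Gamma_T(\lambda\varphi_2),\\
(1-\e)\,\Gamma_T(\lambda\varphi)&\ge\Gamma_T\big((1-\e)\lambda\varphi_1\big)-\e\,\Gamma_T\big(-(1-\e)\lambda\varphi_2\big).
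\end{align*}
Take $\lambda=\lambda_T=o(N)$. Apply \eqref{Eq.MainB} to the terms with $\varphi_1$ and \eqref{Eq.Rough} to those with $\varphi_2$. The kernel defining $\Sigma$ is integrable on bounded sets, as shown below, so $\Sigma(\varphi_1)=\Sigma(\varphi)+O(\e)$. Letting $T\to\infty$ and then $\e\to0$ proves \eqref{Eq.MainA}.

Taking $\lambda_T=1$ and $\varphi=\sum_j\theta_j\varphi_j$, we see that the joint Laplace transform of the pairings converges on all of $\R^m$ to that of a centered Gaussian vector. This implies convergence in law and of all joint moments. \qed

\subsection{Connection to the Gaussian free field}\label{S7.2}
Here $\Psi$, $a$ and $\xi$ denote the untruncated objects. The coordinate $t+\im u$, where $x=\Psi(t,-u^2)$, identifies $\cD$ with $\HH$. In this coordinate, \eqref{Eq.Beltrami} reads $\sz_u=\im a^{-1}\sz_t$. This is a Beltrami equation with coefficient $(a-1)/(a+1)$, whose modulus is bounded away from $1$. By the measurable Riemann mapping theorem \cite{AIM09}, it is solved by a quasiconformal map of $\HH$ onto itself, unique up to a M\"obius map. The solution is a diffeomorphism, since the coefficient is continuously differentiable.

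The matrix $\operatorname{diag}(a^{-1},a)$ has determinant one. A change of variables therefore gives
\[
\int_\HH dt\,du\,\big(a^{-1}g_t^2+ag_u^2\big)=\int_\HH d^2z\,|\nabla(g\circ\sz^{-1})|^2 .
\]
Take $g=u\xi$. By \eqref{Eq.Lu}, the negative Laplacian of $g\circ\sz^{-1}$ is the image under $\sz$ of the measure $\phi\,dt\,dy=\varphi\,dt\,dx$ on $\cD$. Also, $g$ tends to zero at the boundary and at infinity. If $\varphi\ge0$, the Riesz decomposition theorem shows that $g$ is the Green potential of this measure:
\[
g=\int_\cD dt'dx'\,\mathcal G\big(\sz(\cdot),\sz(t',x')\big)\varphi(t',x').
\]
In particular, the kernel is integrable on bounded sets. The formula extends to all $\varphi\in C_c^\infty(\R^2)$ by linearity. Since $\rho_0\xi=g/\pi$, this proves \eqref{Eq.Var}.

By definition, the $\sz$-pullback of the Dirichlet GFF on $\HH$ is the centered Gaussian field on $\cD$ with covariance kernel $\mathcal G(\sz(\cdot),\sz(\cdot))$, extended by zero outside $\cD$. Its pairing with $\varphi$ has variance $\frac{\beta\pi}2\Sigma(\varphi)$, which identifies the limit in Theorem~\ref{Thm.Main}.

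\end{document}
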